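# A short proof that the fractional gradient characterizes the Bessel potential spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shieh and Spector showed that the Sobolev space built on the Riesz fractional gradient is the Bessel potential space. We give a short, self-contained proof, based on one explicit probability kernel and on integration by parts. It uses no multiplier theorem, Wiener lemma, singular integral theory or interpolation. Their existence theorems follow in a few more lines.

## 1 Introduction and Main Results

The potentials of M. Riesz and the Bessel potentials give two classical ways to integrate a function to fractional order. Their kernels $I_\alpha$, for $0<\alpha<N$, and $g_s$, for $s>0$, are positive and even, and satisfy¹
$$\widehat{I_\alpha}(\xi)=(2\pi|\xi|)^{-\alpha},\qquad \widehat{g_s}(\xi)=(1+4\pi^2|\xi|^2)^{-s/2},\qquad \|g_s\|_1=1$$
(see [14, Chapter V]). The first family gives rise to the *fractional gradient*
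$$D^su=(D_1^su,\dots,D_N^su),\qquad D^s_ju:=\partial_j(I_{1-s}*u),$$
which goes back to Horváth [10] and which Shieh and Spector [13] made the basis of a theory of fractional partial differential equations. Each family has its own scale of spaces. Throughout, $0<s<1$, $1<p<\infty$, $N\ge1$, and functions are real-valued.

¹ Our convention is $\widehat u(\xi)=\int u(x)e^{-2\pi ix\cdot\xi}\,dx$, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb R^N)$.

**Definition 1.1.** The space $X^{s,p}(\mathbb R^N)$ is the completion of $C_c^\infty(\mathbb R^N)$ in the norm $(\|u\|_p^p+\|D^su\|_p^p)^{1/p}$. The Bessel potential space is $L^{s,p}(\mathbb R^N):=\{g_s*f: f\in L^p(\mathbb R^N)\}$, with the norm $\|g_s*f\|_{L^{s,p}}:=\|f\|_p$.

The central theorem of [13], Theorem 1.7 there, says that the two scales agree. We prove it in the following form, where
$$C_p:=2\max\{p-1,(p-1)^{-1}\}.$$

**Theorem 1.2.** *We have $X^{s,p}(\mathbb R^N)=L^{s,p}(\mathbb R^N)$, and every $u$ in this space satisfies*
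$$\|u\|_p\le\|u\|_{L^{s,p}},\qquad \|D_j^su\|_p\le 2C_p\|u\|_{L^{s,p}},\qquad \|u\|_{L^{s,p}}\le\|u\|_p+C_p\sum_{j=1}^N\|D_j^su\|_p. \tag{1}$$
*Here $D^s$ is extended from $C_c^\infty(\mathbb R^N)$ by continuity. The extension agrees with the distributional gradient of $I_{1-s}*u$ whenever $I_{1-s}*|u|$ is locally integrable.*

The proof in [13] quotes two substantial results. One is a lemma of E. M. Stein [14, Chapter V, §3.2], proved with a binomial series and Wiener's theorem, which realizes two *quotients* of symbols as Fourier transforms of finite measures. The other is the $L^p$ boundedness of the Riesz transforms. Later proofs, which also cover weights and Orlicz spaces, use the Mihlin–Hörmander theorem [6, 8]. For general kernels, Happ, Kreisbeck and Mora-Corral [9] again work with quotients of symbols. The related description of $L^{s,p}$ by distributional fractional gradients is due to Bruè, Calzi, Comi and Stefani [4].

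We take a *difference* of symbols instead. The operator $(1-\Delta)^{s/2}-(-\Delta)^{s/2}$ is convolution with an explicit probability density, and this single fact gives both directions of (1). It is known in the theory of relativistic stable processes (see Ryznar [12] and [2, §2.3.2]), and its proof is one subtraction.

What remains is the following classical inequality for the Riesz transforms $R_j$, the multipliers with symbols $-i\xi_j/|\xi|$. If one quotes it, as [13] does, Theorem 1.2 takes half a page. Since it carries the real difficulty, we prove it too.

**Theorem 1.3.** *If $f\in L^2(\mathbb R^N)\cap L^p(\mathbb R^N)$, then $\|R_jf\|_p\le C_p\|f\|_p$.*

Our argument descends from P. Stein's proof of M. Riesz's conjugate function theorem by Green's formula [15]. In higher dimensions the usual routes are singular integral theory, the method of rotations [5, 11], martingales, and Bellman functions [7]. Closest to ours is the work of Bañuelos and Osękowski [3], who survey these methods and obtain much better constants by applying special functions of Burkholder and Pichorides type to the Poisson extensions of $f$ and $R_jf$. We need only the function $|r|^p$, regularized at the origin. We apply it to $R_jf+\lambda f$ and average over $\lambda$, a step we have not seen elsewhere.

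The same probability density gives a Poincaré inequality, and with it the existence theorems of [13] (Theorems 1.13, 1.17 and 1.18 there). Let $\Omega\subset\mathbb R^N$ be open and bounded. For $\varphi\in L^{s,p}(\mathbb R^N)$, put
$$L^{s,p}_\varphi(\Omega):=\{u\in L^{s,p}(\mathbb R^N):u=\varphi\text{ a.e. in }\Omega^c\}.$$

**Theorem 1.4.** *Let $g\in L^2(\Omega)$ and $\varphi\in L^{s,2}(\mathbb R^N)$. Let $A$ be a bounded measurable matrix field with $A(x)z\cdot z\ge c|z|^2$ for some $c>0$. Then exactly one $u\in L^{s,2}_\varphi(\Omega)$ satisfies*
$$\int_{\mathbb R^N} AD^su\cdot D^sv\,dx=\int_\Omega gv\,dx\qquad\text{for all }v\in L^{s,2}_0(\Omega).$$

**Theorem 1.5.** *Let $\varphi\in L^{s,p}(\mathbb R^N)$ and let $\ell$ be a bounded linear functional on $L^{s,p}(\mathbb R^N)$. Let $W(x,z)$ be real-valued, measurable in $x$ and convex in $z$, with*
$$c|z|^p+\gamma_1(x)\le W(x,z)\le C|z|^p+\gamma_2(x)$$
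*for some $c,C>0$ and $\gamma_1,\gamma_2\in L^1(\mathbb R^N)$. Then*
$$F(u):=\int_{\mathbb R^N} W(x,D^su)\,dx-\ell(u)$$
*has a minimizer in $L^{s,p}_\varphi(\Omega)$. Suppose also that $W$ is $C^1$ in $z$ and $|\nabla_zW|\le a(x)+C|z|^{p-1}$ with $a\in L^{p'}(\mathbb R^N)$. Then every minimizer satisfies*
$$\int_{\mathbb R^N}\nabla_zW(x,D^su)\cdot D^sv\,dx=\ell(v)\qquad\text{for all }v\in L_0^{s,p}(\Omega).$$

**Remark 1.6.** In [13], $\ell(u)=\int_\Omega gu\,dx$ with $g\in L^q(\Omega)$. This functional is bounded by the classical embeddings of $L^{s,p}$: into $L^{Np/(N-sp)}$ if $sp<N$, into every $L^r$ with $p\le r<\infty$ if $sp=N$, and into $L^\infty$ if $sp>N$ (see [1, §1.2]). The boundedness of $\Omega$ is not stated in [13, Theorem 1.17], but the proof there uses it.

Section 2 contains two elementary identities, from which Section 3 derives Theorems 1.3 and 1.2. Sections 4 and 5 treat the linear and nonlinear problems.

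## 2 Preliminaries

We write $\Lambda^s$ and $J^s$ for the multipliers with symbols $(2\pi|\xi|)^s$ and $(1+4\pi^2|\xi|^2)^{s/2}$. The operator $J^s$ is a homeomorphism of the Schwartz class $\mathscr S$, and of $\mathscr S'$, and it inverts convolution with $g_s$. Thus $J^s:L^{s,p}\to L^p$ is an isometric bijection.

For $u\in C_c^\infty$, the function $D_j^su=I_{1-s}*\partial_ju$ has Fourier transform $2\pi i\xi_j(2\pi|\xi|)^{s-1}\widehat u$. Since $\sum_jR_j^2=-\mathrm{Id}$ on $L^2$, this gives
$$D_j^su=-R_j\Lambda^su,\qquad \Lambda^su=\sum_{j=1}^NR_jD_j^su. \tag{2}$$

The first lemma compares $\Lambda^s$ with $J^s$.

**Lemma 2.1.** *There is a function $k>0$ with $\|k\|_1=1$ such that $J^su=\Lambda^su+k*u$ for all $u\in\mathscr S$.*

*Proof.* Put $\sigma=s/2$ and $c_\sigma=\sigma/\Gamma(1-\sigma)$. An integration by parts gives $r^\sigma=c_\sigma\int_0^\infty(1-e^{-rt})t^{-1-\sigma}dt$ for $r\ge0$. Subtracting this from the same formula at $1+r$, we get
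$$(1+r)^\sigma-r^\sigma=\int_0^\infty e^{-rt}\,d\nu(t),\qquad d\nu(t):=c_\sigma(1-e^{-t})t^{-1-\sigma}dt.$$
The case $r=0$ shows that $\nu$ is a probability measure. The case $r=4\pi^2|\xi|^2$ shows that $k(x):=\int_0^\infty(4\pi t)^{-N/2}e^{-|x|^2/4t}\,d\nu(t)$ has the required Fourier transform. □

The second lemma is Green's formula in the half-space (compare [14, Chapter IV, §2]). Let $P_t$ be the multiplier with symbol $e^{-2\pi t|\xi|}$. We write $\nabla=(\nabla_x,\partial_t)$, and $\iint$ denotes integration over $\mathbb R^N\times(0,\infty)$.

**Lemma 2.2.** *Let $\beta\in C^2(\mathbb R)$ satisfy $\beta(0)=\beta'(0)=0$ and $0\le\beta''\le M$. If $h\in L^2(\mathbb R^N)$ and $z(x,t)=P_th(x)$, then*
$$\int_{\mathbb R^N}\beta(h)\,dx=\iint t\,\beta''(z)|\nabla z|^2\,dx\,dt.$$

*Proof.* The function $z$ is harmonic, and by Plancherel's theorem each of its derivatives is a continuous $L^2(\mathbb R^N)$-valued function of $t>0$. Since $|\beta'(r)|\le M|r|$, we have $\beta'(z(\cdot,t))\in H^1(\mathbb R^N)$, and $E(t):=\int\beta(z)\,dx$ may be differentiated twice under the integral sign. Thus
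$$E''(t)=\int\big(\beta''(z)(\partial_tz)^2-\beta'(z)\Delta_xz\big)\,dx=\int\beta''(z)|\nabla z|^2\,dx.$$
By Plancherel's theorem and dominated convergence, in $L^2(\mathbb R^N)$ we have $z\to h$ as $t\to0$, $z\to0$ as $t\to\infty$, and $t\partial_tz\to0$ at both ends. Hence $E(0+)=\int\beta(h)\,dx$ and $E(\infty)=0$, while $|tE'(t)|\le M\|h\|_2\|t\partial_tz\|_2\to0$ at both ends. Therefore $\int_0^\infty tE''\,dt=\big[tE'-E\big]_0^\infty=\int\beta(h)\,dx$. □

## 3 Connection to the Bessel Potential Spaces

We first prove the inequality for the Riesz transforms.

*Proof of Theorem* 1.3. Since $\int\phi\,R_jf=-\int f\,R_j\phi$ for $\phi\in C_c^\infty$, and $C_p=C_{p'}$, duality allows us to assume $p\le2$. For $\varepsilon>0$, define the convex function $\beta$ by
$$\beta''(r)=(\varepsilon+|r|)^{p-2},\qquad\beta(0)=\beta'(0)=0.$$

Let $w=P_tf$ and $v=P_tR_jf$. Comparing symbols gives $\partial_tv=\partial_jw$, and so $\Delta_xv=-\partial_t^2v=-\partial_j\partial_tw$. Hence, for $|\lambda|\le1$, the function $z:=v+\lambda w$ satisfies
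$$\partial_tz=\partial_jw+\lambda\partial_tw,\qquad \Delta_xz=\operatorname{div}_xB,\quad\text{where }B:=\lambda\nabla_xw-(\partial_tw)e_j.$$
Fix $t>0$, multiply the second equation by $\beta'(z)$, and integrate by parts in $x$. This gives $\int\beta''(z)|\nabla_xz|^2dx=\int\beta''(z)\nabla_xz\cdot B\,dx$, so by the Cauchy–Schwarz inequality
$$\int\beta''(z)|\nabla_xz|^2\,dx\le\int\beta''(z)|B|^2\,dx.$$
Moreover,
$$|B|^2+(\partial_tz)^2=\lambda^2|\nabla w|^2+(\partial_jw)^2+(\partial_tw)^2\le2|\nabla w|^2.$$
Lemma 2.2, applied to $h=R_jf+\lambda f$, therefore yields
$$\int\beta(R_jf+\lambda f)\,dx\le2\iint t\,\beta''(v+\lambda w)|\nabla w|^2\,dx\,dt. \tag{3}$$

Averaging in $\lambda$ now removes $v$ from the right side. The function $\beta''$ is even and nonincreasing on $[0,\infty)$, so among intervals of a given length its integral is largest on the one centered at $0$. Also $\beta''(\lambda w)\le|\lambda|^{p-2}\beta''(w)$ for $0<|\lambda|\le1$. Thus, at every point,
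$$\int_{-1}^1\beta''(v+\lambda w)\,d\lambda\le\int_{-1}^1\beta''(\lambda w)\,d\lambda\le\frac2{p-1}\,\beta''(w). \tag{4}$$
Using in turn the convexity of $\beta$, then (3) and (4), and then Lemma 2.2 for $h=f$, we obtain
$$\int\beta(R_jf)\,dx\le\frac12\int_{-1}^1\!\int\beta(R_jf+\lambda f)\,dx\,d\lambda\le\frac2{p-1}\iint t\,\beta''(w)|\nabla w|^2\,dx\,dt=\frac2{p-1}\int\beta(f)\,dx.$$
As $\varepsilon\downarrow0$, $\beta(r)$ increases to $|r|^p/(p(p-1))$. By monotone convergence, $\|R_jf\|_p^p\le C_p\|f\|_p^p\le C_p^p\|f\|_p^p$. □

The main theorem can now be read off from Lemma 2.1.

*Proof of Theorem* 1.2. Let $u\in C_c^\infty$. By (2) and Lemma 2.1,
$$u=g_s*J^su,\qquad D_j^su=R_j(k*u-J^su),\qquad J^su=k*u+\sum_{j=1}^NR_jD_j^su. \tag{5}$$
Since $\|g_s\|_1=\|k\|_1=1$, Young's inequality and Theorem 1.3 turn these three identities, in order, into the three inequalities of (1). The two norms are therefore equivalent on $C_c^\infty$.

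Next, $C_c^\infty$ is dense in $\mathscr S$, the map $J^s$ is a homeomorphism of $\mathscr S$, and $\mathscr S$ embeds continuously and densely in $L^p$. Hence $J^s(C_c^\infty)$ is dense in $L^p$, which means that $C_c^\infty$ is dense in the Banach space $L^{s,p}$. So $L^{s,p}$ is the completion $X^{s,p}$. With $R_j$ extended to $L^p$, both (1) and (5) hold on this space by continuity.

For the last assertion, fix $\phi\in C_c^\infty$. Then $D_j^s\phi\in L^{p'}$, by (1) with exponent $p'$. The identity
$$\int\phi\,D_j^su\,dx=-\int u\,D_j^s\phi\,dx=-\int u\,(I_{1-s}*\partial_j\phi)\,dx$$
holds for $u\in C_c^\infty$ by Plancherel's theorem, and hence for $u\in L^{s,p}$ by density. If $I_{1-s}*|u|$ is locally integrable, Fubini's theorem turns the last term into $-\int(I_{1-s}*u)\,\partial_j\phi\,dx$. □

**Remark 3.1.** Some form of Theorem 1.3 is unavoidable. Theorem 1.2 and Lemma 2.1 give $\|D_j^su\|_p\le C(\|u\|_p+\|\Lambda^su\|_p)$ for $u\in C_c^\infty$. Replacing $u$ by $u(\rho\,\cdot)$ and letting $\rho\to\infty$ gives $\|R_jf\|_p\le C\|f\|_p$ for $f=\Lambda^su$.

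## 4 Linear Setting

Both existence theorems depend on the following Poincaré inequality. It holds because a positive probability density puts some of its mass outside every ball.

**Lemma 4.1.** *There is a constant $C=C(\Omega,N,s,p)$ such that $\|u\|_{L^{s,p}}\le C\|D^su\|_p$ for all $u\in L_0^{s,p}(\Omega)$.*

*Proof.* Let $m=g_s*k$, which is positive and has integral $1$. By (5),
$$u=m*u+g_s*\sum_{j=1}^NR_jD_j^su.$$
Let $K$ be the closed ball of radius $\operatorname{diam}\Omega$ about the origin, and let $\theta:=\int_Km<1$. Since $u$ vanishes outside $\Omega$, we have $m*u=(m\mathbf 1_K)*u$ in $\Omega$. Taking norms in $L^p(\Omega)$ gives
$$\|u\|_p\le\theta\|u\|_p+C_p\sum_{j=1}^N\|D_j^su\|_p.$$
Absorb the first term on the right and apply (1). □

*Proof of Theorem* 1.4. By (1) and Lemma 4.1, the form $\int AD^sw\cdot D^sv\,dx$ is bounded and coercive on the Hilbert space $L_0^{s,2}(\Omega)$. The functional $v\mapsto\int_\Omega gv\,dx-\int AD^s\varphi\cdot D^sv\,dx$ is bounded on that space. The Lax–Milgram theorem gives a unique $w=u-\varphi$. □

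## 5 Nonlinear Setting

With the spaces identified, the direct method applies in its usual form.

*Proof of Theorem* 1.5. The space $L^{s,p}$ is isometric to $L^p$, hence reflexive, and $L^{s,p}_\varphi(\Omega)$ is a closed affine subspace. The functional $F$ is finite and convex. Since $W$ is continuous in $z$ and $W\ge\gamma_1$, Fatou's lemma and (1) show that $F$ is lower semicontinuous. By convexity it is weakly lower semicontinuous.

For $w\in L_0^{s,p}(\Omega)$,
$$F(\varphi+w)\ge c\|D^s\varphi+D^sw\|_p^p-\|\gamma_1\|_1-\|\ell\|\,\|\varphi+w\|_{L^{s,p}}.$$
By Lemma 4.1 and $p>1$, the right side tends to infinity with $\|w\|_{L^{s,p}}$. A minimizing sequence is therefore bounded, and a weak limit of a subsequence is a minimizer.

Under the additional hypothesis, let $u$ be a minimizer and $v\in L_0^{s,p}(\Omega)$. For $|\tau|\le1$, the $\tau$-derivative of $W(x,D^su+\tau D^sv)$ is dominated by
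$$\big(a+C(|D^su|+|D^sv|)^{p-1}\big)|D^sv|\in L^1(\mathbb R^N).$$
We may thus differentiate $F(u+\tau v)$ at $\tau=0$ under the integral sign, which gives the equation. □
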